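\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage[centertags]{amsmath}
\usepackage{amsthm}

\def\Z{{\cal Z}}
\def\D{{\cal D}}
\def\Zs{{\check{\cal Z}}}
\def\Ss{{\check S}}
\def\sh{{\check s}}
\def\q{\mathrm{q}}
\def\e{\varepsilon}
\newcommand{\R}{\mathbb{R}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\title{\large{\bf On Conley's inequality for central configurations of $n$ bodies}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\bf Abstract.} A central configuration of $n$ bodies and of dimension $d$ has $n-1-d$ nontrivial eigenvalues. Albouy and Sun proved that they exceed the multiplier if $n=5$ and $d=2$. We prove this for $d=n-3$ and every $n$, in particular for six bodies in space, and for every attraction $r^{1-\alpha}$ with $\alpha>0$. We also show that flat Dziobek configurations do not exist, which answers a question of Albouy and Fernandes. If $\alpha\leq 2$, we prove the same inequality for all $n$ and all $d$. Examples show that the first result does not extend to $d=n-4$ for all $\alpha$, and that the second does not extend to any $\alpha>2$. For Newton's law, $\alpha=3$, the inequality fails for a spatial configuration of 55 bodies.

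\section{Introduction}

{\bf The Brehm-Wintner-Conley matrix.} Consider $n$ bodies with masses $m_i>0$, total mass $M$, distinct positions $\q_i$ and mutual distances $r_{ij}$. Fix $\alpha>0$ and set $S_{ij}=r_{ij}^{-\alpha}$. The equations of motion are $\ddot\q_i=-\sum_{j\neq i}m_jS_{ij}(\q_i-\q_j)$, and Newton's law is the case $\alpha=3$. The Brehm-Wintner-Conley matrix $\Z$ acts on the row vectors $v\in\R^n$ by
$$(v\Z)_i=\sum_{j\neq i}m_jS_{ij}(v_i-v_j).$$
It is self-adjoint for the mass inner product $\langle v,z\rangle=\sum m_iv_iz_i$, since
\begin{equation}\label{form}
\langle v\Z,z\rangle=\sum_{i<j}m_im_jS_{ij}(v_i-v_j)(z_i-z_j).
\end{equation}
Its kernel is spanned by $U=(1,\dots,1)$.

\bigskip

{\bf Central configurations.} We identify the affine span of the bodies with $\R^d$, the origin being the center of mass. We call $d$ the dimension and $c=n-1-d$ the {\it codimension} of the configuration. Let $X_l\in\R^n$ be the list of the $l$-th coordinates of the bodies. The configuration is central, with multiplier $\lambda>0$, if $X_l\Z=\lambda X_l$ for $l=1,\dots,d$. The orthogonal complement of $U,X_1,\dots,X_d$,
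$$\D=\Bigl\{z\in\R^n:\ \sum m_iz_i=0,\ \ \sum m_iz_i\q_i=0\Bigr\},$$
is then invariant under $\Z$. It has dimension $c$. The $c$ eigenvalues of $\Z$ on $\D$ are the {\it nontrivial eigenvalues}. We say that {\it Conley's inequality} holds if they are all strictly greater than $\lambda$. This means that the Hessian of the amended potential is negative definite, modulo translations and rotations, in the directions orthogonal to the configuration (see \cite{AF}).

\bigskip

{\bf Results.} Conley proved the inequality for $d=1$ (see \cite{Pac}). Moeckel \cite{Moe} proved that if $c\geq1$ at least one nontrivial eigenvalue exceeds $\lambda$, which settles $c=1$. He also found a planar Newtonian counterexample with 474 bodies. The planar 5-body problem has $c=2$. There, Albouy and Fernandes \cite{AF} showed that no nontrivial eigenvalue equals $\lambda$, and Albouy and Sun \cite{AS} obtained Conley's inequality, using the work of Chen and Hsiao \cite{CH} for the strictly convex configurations. More recently Dias \cite{Dia} deduced it from a theorem of Connelly \cite{Con} for the strictly convex polygons whose sides are shorter, and whose diagonals are longer, than $(M/\lambda)^{1/\alpha}$. Our main result settles the whole case $c=2$.

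\begin{thm}\label{main}
Let $n\geq4$ and $\alpha>0$. In a central configuration of $n$ bodies and of dimension $n-3$, both nontrivial eigenvalues are strictly greater than $\lambda$.
\end{thm}

The theorem of \cite{AS} is the case $n=5$, $\alpha=3$. The first new Newtonian case is the spatial 6-body problem. Our proof does not use the 5-body results and does not distinguish between the shapes of the convex hull. It extends to all $n$ the inequalities claimed by Williams \cite{Wil} and proved in \cite{CH,AS} (Corollary \ref{will}). It also excludes the {\it flat Dziobek configurations} (Corollary \ref{flat}), whose existence for $n\geq6$ is left open in \cite[\S4.4]{AF}.

A different argument removes any restriction on the codimension if the exponent is small.

\begin{thm}\label{weak}
If $0<\alpha\leq2$, Conley's inequality holds for every central configuration, whatever its number of bodies and its dimension.
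\end{thm}

The case $\alpha=2$, $d=2$ is that of the relative equilibria of point vortices with positive vorticities. Both theorems are optimal in the following sense.

\begin{thm}\label{ex}
In each of the following cases there is a central configuration with a nontrivial eigenvalue smaller than $\lambda$:
\begin{enumerate}
\item for every $\alpha>2$, with suitable $n$ and $d$;
\item for every $\alpha\geq7$, in every codimension $c\geq3$;
\item for $\alpha=3$, in every codimension $c\geq7$, and with $(n,d)=(55,3)$ or $(21,7)$.
\end{enumerate}
\end{thm}

So Conley's inequality is true for all the exponents exactly when $c\leq2$, and true in all the codimensions exactly when $\alpha\leq2$. For Newton's law we leave the codimensions $3$ to $6$ undecided. In particular we only have a partial result on the planar 6-body problem (Corollary \ref{six}).

\section{The shifted matrix and the squared distances}

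{\bf Normalization.} In Sections 2 to 4 we consider a central configuration, rescaled in such a way that $\lambda=M$. We put $s_{ij}=r_{ij}^2$ and, for $i\neq j$,
$$\sh_{ij}=s_{ij}-1,\qquad \Ss_{ij}=S_{ij}-1,\qquad B_{ij}=-\Ss_{ij}.$$
We complete the symmetric matrix $B$ by the conditions $\sum_jm_jB_{ij}=0$, and we denote its $i$-th row by $B_i$. The shifted matrix $\Zs$ of \cite{AF,AS} is given by
$$(v\Zs)_i=\sum_{j\neq i}m_j\Ss_{ij}(v_i-v_j)=\sum_jm_jB_{ij}v_j.$$
It vanishes on $U,X_1,\dots,X_d$ and coincides with $\Z-\lambda\,\mathrm{Id}$ on $\D$. Let $v^1,\dots,v^c$ be an orthonormal base of $\D$ made of eigenvectors of $\Z$, with eigenvalues $\lambda+\nu_1\geq\dots\geq\lambda+\nu_c$. Then
\begin{equation}\label{spec}
B_{ij}=\sum_{l=1}^c\nu_l\,v^l_iv^l_j.
\end{equation}
In particular $B_i\in\D$ for all $i$. Conley's inequality reads $\nu_c>0$.

\bigskip

{\bf The rule of signs.} The function $r\mapsto r^{-\alpha}$ is strictly decreasing. So, for distinct indices $i,j,k$,
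\begin{equation}\label{sign}
\mathrm{sign}\,\sh_{ij}=\mathrm{sign}\,B_{ij},\qquad \mathrm{sign}(s_{kj}-s_{ij})=\mathrm{sign}(B_{kj}-B_{ij}),
\end{equation}
where $\mathrm{sign}\,0=0$. The proof of Theorem \ref{main} uses no other property of the law of attraction.

\begin{lem}
For $z\in\D$, let $w(z)=\sum_jm_jz_j\|\q_j\|^2$. For any $i$ and any $k\neq i$,
\begin{align}
\sum_{j\neq i}m_j\sh_{ij}z_j&=w(z)+m_iz_i,\label{one}\\
\sum_{j\neq i,k}m_j(s_{kj}-s_{ij})z_j&=s_{ik}(m_kz_k-m_iz_i).\label{two}
\end{align}
Moreover, summing over the ordered pairs,
\begin{equation}\label{quad}
\sum_{i\neq j}m_im_j\sh_{ij}z_iz_j=\sum_im_i^2z_i^2.
\end{equation}
\end{lem}

\begin{proof}
Expanding $s_{ij}=\|\q_i-\q_j\|^2$ gives $\sum_jm_js_{ij}z_j=w(z)$ for every $i$, with $s_{ii}=0$. We subtract $\sum_jm_jz_j=0$ to get (\ref{one}). We subtract the equation of index $i$ from the equation of index $k$ to get (\ref{two}). We multiply (\ref{one}) by $m_iz_i$ and sum over $i$ to get (\ref{quad}).
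\end{proof}

\section{Some inequalities for an $n$-body central configuration}

Inequality (\ref{pair}) below is due to Albouy \cite{Alb}, and the last assertion to Moeckel \cite{Moe} (see \cite[\S\S4.1, 4.2]{AF}). We include the short proofs.

\begin{lem}\label{ineq}
For any $i$ and any $k\neq i$,
\begin{align}
w(B_i)&\geq-m_iB_{ii},\label{row}\\
m_k(B_{kk}-B_{ik})&\geq m_i(B_{ik}-B_{ii}),\label{pair}\\
B_{ik}&\leq\max(B_{ii},B_{kk}).\label{max}
\end{align}
If $c\geq1$, then $\nu_1>0$.
\end{lem}

\begin{proof}
Take $z=B_i$ in (\ref{one}) and $z=B_k-B_i$ in (\ref{two}). By (\ref{sign}) the left-hand sides are nonnegative. This gives (\ref{row}) and (\ref{pair}), and (\ref{pair}) implies (\ref{max}). The sum of (\ref{pair}) over the pairs $i<k$ is $n\sum_im_iB_{ii}\geq0$, that is, $\sum\nu_l\geq0$. If $\nu_1\leq0$, then $B=0$ and all the mutual distances are 1. The configuration is a regular simplex, and $c=0$.
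\end{proof}

The next statement is valid in any codimension. The first case of its proof is a classical argument of Perron-Frobenius type.

\begin{prop}\label{diag}
If exactly one of the $\nu_l$'s is positive, and if $B_{ii}\geq0$ for all $i$, then $c=1$.
\end{prop}

\begin{proof}
By (\ref{spec}), $B_{ij}=x_ix_j-y_i\cdot y_j$, where $x=\sqrt{\nu_1}\,v^1\in\D$ and $y_i\in\R^{c-1}$. The hypothesis on the diagonal is $\|y_i\|\leq|x_i|$. Let $J=\{i:x_i\neq0\}$. If $i\notin J$, then $B_i=0$ and $\sh_{ij}=0$ for all $j\neq i$. If $i\in J$, let $\e_i=\pm1$ be the sign of $x_i$, and let $\eta_i=y_i/x_i$, a point of the closed unit ball. For $i,j\in J$ we have $B_{ij}=x_ix_j(1-\eta_i\cdot\eta_j)$. Consequently
\begin{equation}\label{cs}
\e_i\e_jB_{ij}\geq\sqrt{B_{ii}B_{jj}}\geq0,
\end{equation}
and $B_{ij}=0$ if and only if $\eta_i$ and $\eta_j$ are the same unit vector. The graph on $J$ whose edges are the pairs with $B_{ij}\neq0$ is connected. Otherwise all the $\eta_i$'s would be the same unit vector and $B$ would vanish. Consider the convex cone
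$$K=\{z\in\D:\ \e_jz_j\geq0\hbox{ for all }j\in J\}.$$
Its interior $K^\circ$ in $\D$ is defined by the strict inequalities and contains $x$.

\medskip

{\it First case: $w(z)=0$ for some $z\in K^\circ$.} Take any $v\in\D$. Multiply (\ref{one}) by $m_iv_i^2/z_i$, sum over $i\in J$, and subtract (\ref{quad}) written for $v$. We get
$$\sum_{i<j,\ i,j\in J}m_im_j\sh_{ij}z_iz_j\Bigl(\frac{v_i}{z_i}-\frac{v_j}{z_j}\Bigr)^2+\sum_{i\notin J}m_i^2v_i^2=0.$$
By (\ref{sign}) and (\ref{cs}), $\sh_{ij}z_iz_j$ is nonnegative, and is positive on the edges of the graph. So $v$ vanishes outside $J$ and is proportional to $z$ on $J$. Thus $c=1$.

\medskip

{\it Second case: $w$ does not vanish on $K^\circ$.} Changing $x$ into $-x$ if necessary, we have $w>0$ on $K^\circ$ and $w\geq0$ on $K$. All the indices belong to $J$, since (\ref{one}) with $i\notin J$ would give $w(x)=0$. So $K$ contains no line.

Suppose that $c\geq2$. Let $E$ be a minimal set of indices such that the inequalities $\e_jz_j\geq0$, $j\in E$, define $K$ in $\D$. As $K$ contains no line, $E$ has at least $c\geq2$ elements. For each $i\in E$, minimality provides a vector of $\D$ which violates the inequality of index $i$ and satisfies the other inequalities indexed by $E$. On the segment from $x$ to this vector we find
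$$z^i\in K\quad\hbox{with}\quad z^i_i=0\quad\hbox{and}\quad\e_jz^i_j>0\hbox{ for }j\in E\setminus\{i\}.$$

We claim that $\e_i=1$ for all $i\in E$. If $\e_i=-1$, then in (\ref{one}) with $z=z^i$ each term on the left is nonpositive, while the right-hand side is $w(z^i)\geq0$. So each term is zero. For every $j$ with $z^i_j\neq0$ we then have $B_{ij}=0$, so that $\eta_j=\eta_i$ is a unit vector. Hence $\sh_{jl}=0$ for any two such indices $j\neq l$, and (\ref{quad}) gives $z^i=0$, which is false.

Now (\ref{cs}) and (\ref{max}) give, for $j,l\in E$,
$$\min(B_{jj},B_{ll})\leq B_{jl}\leq\max(B_{jj},B_{ll}).$$
Choose distinct $i,k\in E$ such that $B_{ii}\leq B_{jj}\leq B_{kk}$ for all $j\in E$. Then $B_{ij}\leq B_{jj}\leq B_{kj}$ for all $j\in E$, and so $B_k-B_i\in K$. Take $z=z^k$ in (\ref{two}). By (\ref{sign}) the left-hand side is nonnegative, since $B_k-B_i$ and $z^k$ both belong to $K$. The right-hand side is $-s_{ik}m_iz^k_i<0$. This is a contradiction.
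\end{proof}

A flat Dziobek configuration is defined in \cite{AF} as a central configuration of dimension at most $n-3$ such that $\Zs$ has rank one.

\begin{cor}\label{flat}
There is no flat Dziobek configuration, whatever $n$.
\end{cor}

\begin{proof}
If $\Zs$ has rank one, its nonzero eigenvalue is $\nu_1>0$ by Lemma \ref{ineq}. So $B_{ii}=\nu_1(v^1_i)^2\geq0$, and Proposition \ref{diag} gives $d=n-2$.
\end{proof}

\begin{cor}
If $c\geq2$ and if the bodies are on a circle or on a sphere, at least two eigenvalues are strictly greater than $\lambda$.
\end{cor}

\begin{proof}
Here $\|\q_j\|^2$ is an affine function of $\q_j$, so $w=0$ on $\D$, and $B_{ii}\geq0$ by (\ref{row}). We apply Lemma \ref{ineq} and Proposition \ref{diag}.
\end{proof}

\section{Proof of Conley's inequality in codimension two}

Let $c=2$. We know that $\nu_1>0$ by Lemma \ref{ineq} and that $\nu_2\neq0$ by Corollary \ref{flat}. Theorem \ref{main} is thus a consequence of the following proposition, in which the codimension is again arbitrary.

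\begin{prop}\label{indef}
The matrix $\Zs$ cannot have rank two with nonzero eigenvalues of opposite signs.
\end{prop}

\begin{proof}
Assume the contrary. Then (\ref{spec}) is a difference of two squares, which we factorize:
$$B_{ij}=u_iv_j+v_iu_j,\qquad u,v\in\D\hbox{ independent}.$$
The pair $(u,v)$ may be replaced by $(-u,-v)$, $(v,u)$ or $(-v,-u)$. We set
$$g_j=(u_j,v_j)\in\R^2,\qquad a=w(u),\qquad b=w(v).$$
The indices with $g_j=0$ contribute to none of the sums below, and we discard them. Each remaining index has a {\it slope} $\tau_j=|v_j|/|u_j|\in[0,+\infty]$. Let $T$ be the set of the $j$'s such that $B_{jj}=2u_jv_j<0$. For $j\notin T$ we define $\e_j=\pm1$ by $\e_jg_j=(|u_j|,|v_j|)$.

\medskip

{\it Step 1. Ordering the bodies by their slopes.} The $g_j$'s with $j\in T$ are all in the same quadrant. Indeed, $u_j>0>v_j$ and $u_l<0<v_l$ would give $B_{jl}>0$, in contradiction with (\ref{max}).

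The slopes are not all equal. A common slope $\tau$ would be neither $0$ nor $\infty$. The vector $\tau u-v$ would vanish outside $T$ and have a constant sign on $T$. Being orthogonal to $U$, it would be zero, which is excluded.

Let $F_{jl}=m_jm_l\sh_{jl}(u_jv_l-v_ju_l)=-F_{lj}$. Equation (\ref{one}) at the index $j$, with $z=u_jv-v_ju$, gives
$$\Theta_j:=m_j(bu_j-av_j)=\sum_{l\neq j}F_{jl}.$$
By (\ref{sign}), $F_{jl}$ has the sign of $B_{jl}(u_jv_l-v_ju_l)=u_j^2v_l^2-v_j^2u_l^2$. So it is positive if $\tau_j<\tau_l$ and zero if $\tau_j=\tau_l$. We deduce first that
\begin{equation}\label{ends}
\Theta_j>0\hbox{ if $\tau_j$ is minimal},\qquad\Theta_j<0\hbox{ if $\tau_j$ is maximal}.
\end{equation}
In particular $(a,b)\neq(0,0)$. Secondly, if the real number $\chi_j$ is a strictly increasing function of $\tau_j$, then
\begin{equation}\label{chi}
\sum_j\chi_j\Theta_j=\sum_{j<l}(\chi_j-\chi_l)F_{jl}<0.
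\end{equation}
All this is true for each of the four choices of $(u,v)$.

\medskip

{\it Step 2. Choice of $(u,v)$.} We may assume that
$$b>0,\qquad\hbox{and}\qquad u_j>0>v_j\hbox{ for all }j\in T.$$
If $T$ is empty this follows from $(a,b)\neq(0,0)$. If not, we first obtain the second condition by changing, if necessary, $(u,v)$ into $(-u,-v)$. For $j\in T$, (\ref{row}) gives
\begin{equation}\label{rowT}
w(B_j)=bu_j+av_j>0.
\end{equation}
So $b>0$ or $a<0$. If $b\leq0$ we pass to $(-v,-u)$, which preserves the second condition and replaces $b$ by $-a$.

From now on $i$ is an index of minimal slope and $k$ is an index of maximal slope. Let $\delta_j=b|u_j|-a|v_j|$. Since $b>0$, the sign of $\delta_j$ is a nonincreasing function of $\tau_j$. By (\ref{rowT}) and the definition of $\Theta_j$,
\begin{equation}\label{delta}
\begin{aligned}
&\delta_j>0\ \hbox{ and }\ \Theta_j=m_j(2bu_j-\delta_j)>-m_j\delta_j&&\hbox{if }j\in T,\\
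&\Theta_j=\e_jm_j\delta_j&&\hbox{if }j\notin T.
\end{aligned}
\end{equation}
By (\ref{ends}) and (\ref{delta}), $\delta_i$ and $\delta_k$ are not zero.

\medskip

{\it Step 3. We have $\delta_i>0>\delta_k$.} Otherwise the $\delta_j$'s are all positive or all negative. Then $\chi_j=|v_j|/\delta_j$ is a strictly increasing function of $\tau_j$, since
$$\chi_j-\chi_l=\frac{b\,(|v_j||u_l|-|v_l||u_j|)}{\delta_j\delta_l}.$$
By (\ref{delta}), $\chi_j\Theta_j=m_jv_j$ if $j\notin T$ and $\chi_j\Theta_j>m_jv_j$ if $j\in T$. As $\sum m_jv_j=0$, this contradicts (\ref{chi}).

\medskip

{\it Step 4. Comparing the bodies $i$ and $k$.} By Step 3, (\ref{ends}) and (\ref{delta}), we have $k\notin T$ and $\e_k=1$, and we have $i\in T$ or $\e_i=1$. Together with $\tau_i<\tau_k$, this gives
$$u_i>0,\qquad u_k\geq0,\qquad v_k>0,\qquad u_iv_k>|v_i|u_k.$$
So $B_{ik}>0$ and $\Delta:=u_iv_k-v_iu_k>0$. Define three linear forms on $\R^2$ by
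$$H(\xi,\eta)=(v_k-v_i)\xi+(u_k-u_i)\eta,$$
$$L(\xi,\eta)=v_k\xi-u_k\eta,\qquad L'(\xi,\eta)=u_i\eta-v_i\xi.$$
We have $H(g_j)=B_{kj}-B_{ij}$, $L(g_k)=L'(g_i)=0$ and $L(g_i)=L'(g_k)=\Delta$. The vectors with entries $L(g_j)$ and $L'(g_j)$ are linear combinations of $u$ and $v$, so (\ref{two}) applies to them:
\begin{align}
\sum_{j\neq i,k}m_j(s_{kj}-s_{ij})L(g_j)&=-s_{ik}m_i\Delta<0,\label{L1}\\
\sum_{j\neq i,k}m_j(s_{kj}-s_{ij})L'(g_j)&=s_{ik}m_k\Delta>0.\label{L2}
\end{align}
By (\ref{sign}), $s_{kj}-s_{ij}$ has the sign of $H(g_j)$.

Let $\Gamma$ be the convex cone generated by $\bar g=(u_i,|v_i|)$ and $g_k$. It contains $\e_jg_j$ for every $j\notin T$, and $L\geq0$ on $\Gamma$. For $j\in T$, the inequalities $\tau_i\leq\tau_j\leq\tau_k$ give
$$B_{kj}=v_ku_j-u_k|v_j|\geq0,\qquad B_{ij}=v_iu_j-u_i|v_j|\leq0,$$
so that $H(g_j)\geq0$. For such a $j$ we also have $L(g_j)>0$.

Suppose that $H(g_i)>0$. Inequality (\ref{pair}) reads $m_kH(g_k)\geq m_iH(g_i)$, so $H(g_k)>0$. Moreover $H(\bar g)>0$, since $\bar g=g_i$ if $i\notin T$, while $H(\bar g)=\Delta$ if $i\in T$. Thus $H\geq0$ on $\Gamma$, and $H(g_j)L(g_j)\geq0$ for all $j$. This contradicts (\ref{L1}).

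Suppose that $H(g_i)\leq0$, that is, $B_{ii}\geq B_{ik}>0$. Then $i\notin T$ and $\bar g=g_i$. So $L'\geq0$ on $\Gamma$, and $L'(g_j)<0$ for $j\in T$. The identity $B_{ik}^2-B_{ii}B_{kk}=\Delta^2$ gives $B_{kk}<B_{ik}$, that is, $H(g_k)<0$. Thus $H\leq0$ on $\Gamma$, and $H(g_j)L'(g_j)\leq0$ for all $j$. This contradicts (\ref{L2}).
\end{proof}

Theorem \ref{main} is proved. The factorization of the minors of $\Zs$ which appears in the next proof is given in \cite{AS} for $n=5$ and in \cite{Dia} for any $n$. What we add is the sign of the common factor.

\begin{cor}\label{will}
Let $d=n-3$, and let $\Delta^{ij}=\det(U,X_1,\dots,X_d,e_i,e_j)$, where $e_1,\dots,e_n$ is the standard base of $\R^n$. This is $d!$ times an oriented volume of the simplex formed by the bodies other than $i$ and $j$. For any four distinct indices, $\Ss_{ik}\Ss_{jl}-\Ss_{il}\Ss_{jk}$ has the sign of $\Delta^{ij}\Delta^{kl}$.
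\end{cor}

\begin{proof}
Let $P_{ij}=v^1_iv^2_j-v^1_jv^2_i$. By (\ref{spec}), $\Ss_{ik}\Ss_{jl}-\Ss_{il}\Ss_{jk}=\nu_1\nu_2P_{ij}P_{kl}$, and $\nu_1\nu_2>0$. The numbers $\Delta^{ij}$ and $m_im_jP_{ij}$ are the coefficients of two nonzero alternating forms on $\R^n$ whose kernels contain $U,X_1,\dots,X_d$. The quotient of $\R^n$ by these vectors is a plane, so the two forms are proportional.
\end{proof}

\section{Proof of Conley's inequality for $\alpha\leq2$}

We use as test vectors the products of an eigenvector by the coordinates. This device goes back to Payne, P\'olya and Weinberger \cite{PPW}, who applied it to the eigenvalues of a membrane. It suits our problem because, for an eigenvector in $\D$, these products are orthogonal to $U$.

\begin{prop}\label{energy}
Let $\alpha>0$. If a central configuration does not satisfy Conley's inequality, there is a nonzero $(a_1,\dots,a_n)\in\R^n$ such that
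$$\sum a_i=0,\qquad\sum a_i\q_i=0,\qquad\sum_{i\neq j}a_ia_jr_{ij}^{2-\alpha}\geq0.$$
\end{prop}

\begin{proof}
Let $\lambda'\leq\lambda$ be the smallest nontrivial eigenvalue. It is also the smallest eigenvalue of $\Z$ on the orthogonal complement of $U$. Let $v\in\D$ be a corresponding eigenvector, and let $a_i=m_iv_i$. For $f\in\R^n$, put $z_i=f_iv_i$. We have
$$(z_i-z_j)^2=v_iv_j(f_i-f_j)^2+(v_i-v_j)(f_i^2v_i-f_j^2v_j).$$
We multiply by $m_im_jS_{ij}$ and sum. By (\ref{form}) and $v\Z=\lambda'v$,
$$\langle z\Z,z\rangle-\lambda'\langle z,z\rangle=\sum_{i<j}a_ia_jS_{ij}(f_i-f_j)^2.$$
If $f=X_l$, then $\langle z,U\rangle=\langle v,X_l\rangle=0$, so the left-hand side is nonnegative. It remains to sum over $l=1,\dots,d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
It is enough to check that $\sum_{i\neq j}a_ia_jr_{ij}^{2-\alpha}<0$ whenever $a\neq0$ and $\sum a_i=0$. If $\alpha=2$, this sum is $-\sum a_i^2$. If $0<\alpha<2$, this is a theorem of Schoenberg \cite{Sch}, whose proof we recall. There is a $C>0$ such that $r^{2-\alpha}=C\int_0^\infty(1-e^{-tr^2})\,t^{\alpha/2-2}dt$ for all $r\geq0$. So the sum is
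$$-C\int_0^\infty\Bigl(\sum_{i,j}a_ia_je^{-tr_{ij}^2}\Bigr)t^{\alpha/2-2}dt.$$
The expression in parentheses is nonnegative, since a Gaussian has a positive Fourier transform. It tends to $\sum a_i^2>0$ as $t\to\infty$.
\end{proof}

For Newton's law, Proposition \ref{energy} gives a criterion which does not involve the masses.

\begin{cor}\label{six}
Let $\alpha=3$ and $n\geq3$. A central configuration satisfies Conley's inequality if there is a $\rho>0$ such that, for all $i\neq j$,
$$\frac{\rho}{r_{ij}}+\frac{r_{ij}^2}{2\rho^2}<\frac{3n}{2(n-2)}.$$
For $n=6$ this is the case as soon as $\max r_{ij}\leq3.9\min r_{ij}$.
\end{cor}

\begin{proof}
Write the left-hand side as $3/2+C_{ij}$. Then $0\leq C_{ij}\leq h$ for some $h<3/(n-2)$. Let $a\neq0$ satisfy $\sum a_i=0$ and $\sum a_i\q_i=0$, so that $\sum a_ia_jr_{ij}^2=0$. The sum of the positive products $a_ia_j$, $i\neq j$, is $\frac12(\sum|a_i|)^2-\sum a_i^2\leq\frac{n-2}{2}\sum a_i^2$. Hence
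$$\rho\sum_{i\neq j}\frac{a_ia_j}{r_{ij}}=\sum_{i\neq j}a_ia_jC_{ij}-\frac32\sum a_i^2\leq\frac{h(n-2)-3}{2}\sum a_i^2<0,$$
and we apply Proposition \ref{energy}. Finally, $1/t+t^2/2<9/4$ for $0.47\leq t\leq1.84$, and $1.84/0.47>3.9$.
\end{proof}

\section{Central configurations with a small eigenvalue}

Moeckel's counterexample \cite{Moe} is based on a regular polygon with a body at its center. We replace this body by a regular simplex orthogonal to the polygon. When the simplex is a segment we get the known bipyramidal central configurations (see \cite{CL}). For $N\geq3$, let
$$\kappa_N=\frac1{2N}\sum_{j=1}^{N-1}\Bigl(2\sin\frac{\pi j}{N}\Bigr)^{2-\alpha}.$$

\begin{prop}\label{join}
Let $N\geq3$ and $p\geq2$ satisfy
\begin{equation}\label{cond}
\kappa_N>\Bigl(\frac{p+1}{2p}\Bigr)^{\alpha/2}.
\end{equation}
Then there is a central configuration with $n=N+p$, $d=p+1$ and $c=N-2$ which has a nontrivial eigenvalue smaller than $\lambda$.
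\end{prop}

\begin{proof}
Choose $R>0$ with $(p+1)/(2p)<R^2<\min(1,\kappa_N^{2/\alpha})$. Define $\ell\in(0,1)$ by $R^2+\ell^2(p-1)/(2p)=1$. In the first factor of $\R^2\times\R^{p-1}$ we place a regular $N$-gon of radius $R$, with equal masses of sum $M_1$. In the second factor we place a regular simplex with $p$ vertices and edge $\ell$, with equal masses of sum $M_2$. Both are centered at the origin. Each vertex of the polygon is at distance 1 from each vertex of the simplex. The vector $\sum_{j\neq i}m_jS_{ij}(\q_i-\q_j)$ is $(M_1\kappa_NR^{-\alpha}+M_2)\q_i$ on the polygon and $(M_2\ell^{-\alpha}+M_1)\q_i$ on the simplex. So the configuration is central with multiplier $\lambda$ if
$$\lambda-M=M_1(\kappa_NR^{-\alpha}-1)=M_2(\ell^{-\alpha}-1).$$
Both expressions in parentheses are positive. Thus there is a solution with positive masses, and $\lambda>M$. The vector equal to $M_2$ on the polygon and to $-M_1$ on the simplex belongs to $\D$, and is an eigenvector of $\Z$ with eigenvalue $M$.
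\end{proof}

\begin{proof}[Proof of Theorem \ref{ex}]
Let $\alpha>2$. Condition (\ref{cond}) holds for large $p$ as soon as $\kappa_N>2^{-\alpha/2}$. Moreover $\kappa_N$ increases with $N$. Indeed $\varphi(t)=(2\sin\pi t)^{2-\alpha}$ is convex on $(0,1)$, so
$$\varphi\Bigl(\frac jN\Bigr)\leq\Bigl(1-\frac jN\Bigr)\varphi\Bigl(\frac j{N+1}\Bigr)+\frac jN\,\varphi\Bigl(\frac{j+1}{N+1}\Bigr),$$
and the sum over $j=1,\dots,N-1$ gives $\kappa_N\leq(1-N^{-2})\kappa_{N+1}$.

\begin{enumerate}
\item The product of the numbers $2\sin(\pi j/N)$, $1\leq j<N$, is $N$. The inequality of arithmetic and geometric means gives $\kappa_N\geq\frac{N-1}{2N}N^{(2-\alpha)/(N-1)}$. This bound tends to $1/2>2^{-\alpha/2}$.

\item If $\alpha\geq7$, the terms $j=1$ and $j=4$ give
$$2^{\alpha/2}\kappa_5>\frac25\Bigl(\frac{\sqrt2}{2\sin(\pi/5)}\Bigr)^{\alpha-2}>\frac25(1.202)^5>1.$$
So every $N\geq5$, that is, every $c\geq3$, is obtained.

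\item If $\alpha=3$, evaluating the finite sums gives
\begin{align*}
\kappa_9&=0.3694\ldots>(1/2)^{3/2}=0.3535\ldots,\\
\kappa_{15}&=0.4508\ldots>(7/12)^{3/2}=0.4455\ldots,\\
\kappa_{53}&=0.6518\ldots>(3/4)^{3/2}=0.6495\ldots
\end{align*}
The first line gives every $N\geq9$, that is, every $c\geq7$. The second is (\ref{cond}) with $p=6$, and gives $(n,d)=(21,7)$. The third is (\ref{cond}) with $p=2$, and gives $(n,d)=(55,3)$.\qedhere
\end{enumerate}
\end{proof}

\begin{thebibliography}{99}

\bibitem{Alb} A. Albouy, On a paper of Moeckel on central configurations, {\it Regul. Chaotic Dyn.} 8 (2003), 133--142.

\bibitem{AF} A. Albouy, A. C. Fernandes, A limit of nonplanar 5-body central configurations is nonplanar, arXiv:2308.12901.

\bibitem{AS} A. Albouy, J. Sun, On the eigenvalues of a central configuration, arXiv:2512.00661.

\bibitem{CH} K.-C. Chen, J.-S. Hsiao, Strictly convex central configurations of the planar five-body problem, {\it Trans. Amer. Math. Soc.} 370 (2018), 1907--1924.

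\bibitem{Con} R. Connelly, Rigidity and energy, {\it Invent. Math.} 66 (1982), 11--33.

\bibitem{CL} M. Corbera, J. Llibre, On the existence of bi-pyramidal central configurations of the $n+2$-body problem with an $n$-gon base, {\it Discrete Contin. Dyn. Syst.} 33 (2013), 1049--1060.

\bibitem{Dia} T. Dias, Brehm-Wintner-Conley dimension, Pl\"ucker coordinates, and generalized Dziobek-Williams equations for central configurations, arXiv:2608.07771.

\bibitem{Moe} R. Moeckel, On central configurations, {\it Math. Z.} 205 (1990), 499--517.

\bibitem{Pac} F. Pacella, Central configurations of the $N$-body problem via equivariant Morse theory, {\it Arch. Rational Mech. Anal.} 97 (1987), 59--74.

\bibitem{PPW} L. E. Payne, G. P\'olya, H. F. Weinberger, On the ratio of consecutive eigenvalues, {\it J. Math. and Phys.} 35 (1956), 289--298.

\bibitem{Sch} I. J. Schoenberg, On certain metric spaces arising from Euclidean spaces by a change of metric and their imbedding in Hilbert space, {\it Ann. of Math.} 38 (1937), 787--793.

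\bibitem{Wil} W. L. Williams, Permanent configurations in the problem of five bodies, {\it Trans. Amer. Math. Soc.} 44 (1938), 563--579.

\end{thebibliography}

\end{document}
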